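\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Fast reconnection for the weakly forced 2D resistive MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional incompressible MHD equations with a small uniform resistivity, equal to the viscosity. We construct smooth steady solutions that reconnect magnetic flux at a rate independent of the resistivity, have locally bounded energy, and are driven by mechanical forces that tend to zero in the scaling critical space $L^2$. They converge to Sonnerup's ideal X-point flow. On the torus we obtain solutions with strongly convergent data and forces for which the magnetic topology is not conserved in the ideal limit.
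\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the limit $\eta\downarrow0$ in the planar incompressible MHD system
\begin{equation}\label{MHD}\tag{MHD}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=B\cdot\nabla B+\eta\Delta u+f,\qquad \dv u=0,\\
\partial_tA+u\cdot\nabla A=\eta\Delta A,\qquad B=\nabla^\perp A:=(\partial_2A,-\partial_1A).
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field, $p$ the total pressure and $f$ a mechanical force. The constant $\eta>0$ is both the resistivity and the viscosity. There is no source in the equation for $A$.

The magnetic lines are the level lines of $A$. If $\eta=0$ and the solution is smooth, they are transported by the flow and keep their topology. If $\eta>0$, they can be cut and rejoined at a saddle of $A$, and the rate of change of the saddle value is called the \emph{reconnection rate}. Reconnection is \emph{fast} if this rate stays away from zero as $\eta\to0$, at bounded energy. Whether the planar equations with uniform resistivity allow fast reconnection is a basic question of plasma theory.

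The model of Sweet and Parker \cite{Swe,Par} predicts the slow rate $\eta^{1/2}$. Petschek \cite{Pet} proposed a configuration with a logarithmic rate, and Sonnerup \cite{Son} (see also \cite{YA}) found a piecewise constant ideal flow with a rate of order one. These flows have to be completed by a resistive region at the X-point. That step has only been carried out formally, see \cite{Yeh,Vas}, and simulations with uniform resistivity relax to the Sweet--Parker layer instead \cite{Bis,UK}. Fast rates are observed numerically in chains of plasmoids, for which there is a heuristic theory \cite{ULS}. The exact solutions of Craig and Henton \cite{CH} have an arbitrary rate, but at a fixed rate and a fixed strain their local energy diverges as $\eta\to0$.

On the mathematical side, changes of topology at fixed resistivity were constructed in \cite{CCL}. Ciampa and Luc\`a \cite{CL} gave three-dimensional examples in which enhanced dissipation shortens the reconnection time. Reconnection caused by electron inertia, which changes the induction law, is established in \cite{CHu,BCGH}. We know of no rigorous example for \eqref{MHD} with a rate of order one.

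If forces are allowed, their topology matters. The resistive region is expected to have size $\eta$. The rescaling that removes $\eta$ from \eqref{MHD} turns $f$ into $\eta f(\eta\,\cdot)$, and this preserves the norm of $L^2(\R^2)$. A force that is only bounded in $L^2$ can therefore be as large as every other term in the resistive region, and can dictate the flow there. Strong convergence in $L^2$ excludes this, and it is what we require.

Fix $b>0$ and let
\begin{equation}\label{e:son}
\Psi_0=b\,(|x_2|-|x_1|),\qquad \Phi_0=b^{-1}\sgn(x_1x_2)\min(|x_1|,|x_2|).
\end{equation}
Then $u_0=\frac12\nabla^\perp(\Psi_0+\Phi_0)$ and $A_0=\frac12(\Psi_0-\Phi_0+t)$ form a weak solution of the unforced ideal equations. The field $B_0=\nabla^\perp A_0$ has an X-point at the origin, where flux reconnects at the rate $\frac12$. For $b=2^{-1/4}$ this is, up to a rotation, Sonnerup's symmetric solution. The other values of $b$ add a flow along the field.

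\begin{theorem}\label{t:1}
For every small $\eta>0$ there is a smooth solution of \eqref{MHD} on $\R^2$ such that $u^\eta$, $B^\eta$ and $f^\eta$ do not depend on time, $\partial_tA^\eta\equiv\frac12$, and, as $\eta\to0$,
\[
f^\eta\to0\ \text{ in }L^2(\R^2),\qquad (u^\eta,B^\eta)\to(u_0,B_0)\ \text{ in }L^2_{\rm loc}(\R^2).
\]
\end{theorem}

Our second result concerns a closed system of finite energy. For a continuous function $A$ on $\T^2=\R^2/(2\pi\mathbb Z)^2$ define the \emph{separatrix level}
\[
\mathfrak m(A)=\sup_\Gamma\min_\Gamma A,
\]
where $\Gamma$ ranges over the closed curves homotopic to $\{x_1=0\}$. This number does not change when $A$ is composed with a homeomorphism isotopic to the identity. It is therefore conserved by smooth ideal solutions, whatever the force, and its variation measures reconnected flux.

\begin{theorem}\label{t:2}
There are $T>0$ and, for every small $\eta>0$, a smooth solution of \eqref{MHD} on $\T^2\times[0,T]$ such that $u^\eta$, $B^\eta$ and $f^\eta$ converge in $C([0,T];L^2(\T^2))$ as $\eta\to0$, the limits of $u^\eta$ and $B^\eta$ are bounded, and
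\[
\mathfrak m(A^\eta(t))-\mathfrak m(A^\eta(0))\to t/2\qquad\text{uniformly on }[0,T].
\]
\end{theorem}

In particular, no bound on the reconnected flux that vanishes with $\eta$ can follow from the energy and from the $L^2$ compactness of data and forces. Section~\ref{s:comments} discusses the limits of these statements and Section~\ref{s:strategy} describes the proof.

\section{Further comments}\label{s:comments}

The limit of $A^\eta$ in Theorem~\ref{t:2} is Lipschitz and solves a transport equation with bounded divergence free velocity. Hence all the integrals $\int G(A)\,dx$ are conserved in the limit, although the topology of the level lines is not.

Our forces are small but not zero, and we make no claim about stability. So there is no conflict with the simulations quoted above. One task of the force is to sharpen the incoming discontinuities of Sonnerup's flow, which do not form by themselves \cite{Vas}.

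\begin{question}
Does Theorem~\ref{t:1} hold with $f^\eta=0$?
\end{question}

Near the X-point our solutions have a strong flow along the field, as in \cite{CH}, and the flux piles up, as in \cite{PF}. The pile-up is confined to a vanishing neighbourhood of the origin, but the fields are not uniformly bounded. The initial data in Theorem~\ref{t:2} converge to bounded fields that are discontinuous at one point. Finally, the proof uses the equality of viscosity and resistivity.

\begin{question}
Can the fields be uniformly bounded, or the limiting data smooth? What happens for other magnetic Prandtl numbers?
\end{question}

\section{Strategy of the proof}\label{sec:strategy}\label{s:strategy}

\subsection{A passive scalar inside the system}
Let $v$ be a smooth divergence free field and let $A$ solve
\begin{equation}\label{e:passive}
\partial_tA+v\cdot\nabla A=\eta\Delta A .
\end{equation}
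Put $u=B+v$, so that $v$ and $2B+v$ are the Els\"asser fields \cite{Els}. Since $B\cdot\nabla A=0$, the second equation of \eqref{MHD} holds. Subtracting the equation for $B$ from the equation for $u$, we see that the first one holds with $p=0$ and
\begin{equation}\label{e:force}
f=\partial_tv+(2B+v)\cdot\nabla v-\eta\Delta v .
\end{equation}
We will thus prescribe a flow with many scales, solve a linear equation, and define the force as the remainder. This is the scheme used by Bru\`e and De Lellis \cite{BDL} for the forced Navier--Stokes equations, where the passive scalar is the third velocity component. Here the scalar enters the force, so its level lines must be kept aligned with the gradients of $v$.

Write $\{g,h\}=\partial_1g\,\partial_2h-\partial_2g\,\partial_1h=\nabla^\perp h\cdot\nabla g$. For $v=\nabla^\perp\Phi(\bx)$ and $A=\frac12(\Psi(\bx)-\Phi(\bx)+t)$, the relations \eqref{e:passive} and \eqref{e:force} become
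\begin{equation}\label{e:steady}
\{\Phi,\Psi\}+\eta\Delta(\Psi-\Phi)=1,\qquad f=\{\nabla^\perp\Phi,\Psi\}-\eta\Delta\nabla^\perp\Phi .
\end{equation}
For the pair \eqref{e:son} and $\eta=0$ the force vanishes, because $\nabla^\perp\Phi_0$ jumps only across a level line of $\Psi_0$.

In Section~\ref{s:ideal} we define, for $0\le\theta\le\theta_0$, Lipschitz pairs $(\Psi_\theta,\Phi_\theta)$ that solve \eqref{e:steady} with $\eta=0$ and a force $f_\theta\in L^2(\R^2)$. For $\theta=0$ this is \eqref{e:son}, and $f_0=0$. For $\theta>0$ the pair is smooth away from the origin and agrees with \eqref{e:son} on the axes. Both theorems follow from the next statement.

\begin{proposition}\label{p:main}
Let $0\le\theta\le\theta_0$ and $\eps>0$. For all small $\eta$ there are smooth solutions $(\Psi^\eta,\Phi^\eta,f^\eta)$ of \eqref{e:steady} on $\R^2$ such that, as $\eta\to0$:
\begin{itemize}
\item[(i)] $\limsup\|f^\eta-f_\theta\|_{L^2(\R^2)}\le\eps$;
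\item[(ii)] $(\Psi^\eta,\Phi^\eta)\to(\Psi_\theta,\Phi_\theta)$ in $H^1_{\rm loc}$;
\item[(iii)] $\|\nabla^2\Phi^\eta\|_{L^\infty}\le C_\eps/\eta$ and, if $\theta>0$, $\Phi^\eta\to\Phi_\theta$ in $C^\infty_{\rm loc}(\R^2\setminus\{0\})$.
\end{itemize}
\end{proposition}

\subsection{Stretched variables}
Let $c$ and $\mu$ be small, put $\beta=(c\mu)^{-1/2}$, and set
\begin{equation}\label{e:scaling}
(x_1,x_2)=\eta\beta\,(x/c,\,y),\qquad \Psi=\eta\beta^2\psi(x,y),\qquad\Phi=(\eta/c)\,\phi(x,y).
\end{equation}
With $\Delta_c=c^2\partial_x^2+\partial_y^2$, and with brackets now taken in $(x,y)$, define
\[
\cR(\psi,\phi)=\{\phi,\psi\}+\Delta_c(\psi-\mu\phi)-1,\qquad
\cF(\psi,\phi)=\{\nabla\phi,\psi\}-\mu\Delta_c\nabla\phi .
\]
The first equation in \eqref{e:steady} reads $\cR=0$, and $f=(\eta\beta)^{-1}(\cF_2,-c\,\cF_1)$. Hence, on corresponding sets,
\begin{equation}\label{e:cost}
\|f\|_{L^2}\le c^{-1/2}\|\cF\|_{L^2}.
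\end{equation}

The construction rests on two facts. First, for $\mu=0$ there is an exact resistive solution with $\|\cF\|_{L^2}\lesssim c$ (Section~\ref{s:core}). It describes a thin outflow wedge of angle $c$ in a strong field. Second, the angle and the field strength can be brought back to order one at almost no cost. If the change is spread over $1/\gamma$ dyadic scales, each scale needs a force of $L^2$ norm $O(\gamma)$, and the total is $O(\gamma^{1/2})$ (Section~\ref{s:ideal}). In Section~\ref{s:glue} we join the two pieces. In Section~\ref{s:exact} we remove the remaining error by a weighted estimate, which expresses that the errors are carried away from the X-point.

\subsection{Conventions}
We fix an even smooth function $\chi$, non-increasing on $\R_+$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. We write $r=|(x,y)|$ and $\tau=y-x$. Until Section~\ref{s:exact}, every $\psi$ is even and every $\phi$ is odd in each variable, and we give formulas in the first quadrant only. The parameters are chosen in the order
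\[
c,\quad s,\quad R,\quad L,\quad\mu,\quad\gamma,\quad Z,\quad\eta .
\]
The radii $R,L,Z$ are large and the others are small, each in terms of the preceding ones. A subscript on $\lesssim$ or $O$ means that the constant may depend on that parameter and on the preceding ones. The number $b$ is fixed throughout.

\section{Ideal solutions}\label{s:ideal}

Call a pair $(\psi,\phi)$ \emph{ideal} if $\{\phi,\psi\}=1$. Such a pair is a system of local coordinates. If $P(\psi,\phi)$ is the inverse map, then $\{\cdot,\psi\}=\partial_\phi$ and $\nabla^\perp\phi=-P_\psi$, so
\begin{equation}\label{e:mixed}
\{\nabla^\perp\phi,\psi\}=-P_{\psi\phi}.
\end{equation}
Any function $G(x,a)$ with $G_{xa}>0$ \emph{generates} an ideal pair through
\[
y=G_x(x,\psi),\qquad\phi=G_a(x,\psi).
\]

\subsection{Rounding the corners}
Let $T_0=(\psi_0,\phi_0)=(y-x,\min(x,y))$. A \emph{width} is a smooth function $\sigma(r)>0$ with $|\sigma^{(j)}|\lesssim_j\sigma r^{-j}$ and with $\sigma/r$ small. Given three widths, let $T_\sigma$ be the ideal pair generated near the $y$-axis by
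\begin{equation}\label{e:Gaxis}
G=xa+\tfrac12x^2\big(1-\chi(x/\sigma_1(a))\big),
\end{equation}
and near the diagonal by
\begin{equation}\label{e:Gdiag}
G=xa+\tfrac12x^2+\tfrac12\min(a,0)^2\big(1-\chi(a/\sigma_2(x))\big).
\end{equation}
Near the $x$-axis we use \eqref{e:Gaxis} with the width $\sigma_3$, after the exchange $(x,y,\psi)\to(y,x,-\psi)$. The pair $T_\sigma$ is smooth. It equals $T_0$ outside the three \emph{layers} where the cutoffs are active, and also on the axes.

\begin{lemma}\label{l:layers}
Write $T_\sigma=(\psi,\phi)$ and let $U(p_1,p_2)$ be a local inverse. In the $i$-th layer:
\begin{itemize}
\item[(i)] $|\nabla^jT_\sigma|\lesssim\sigma_i^{1-j}$ for $j\ge1$, $|U_{12}|\lesssim1/r$, and $|p_1U_{11}|+|p_2U_{22}|\lesssim1$;
\item[(ii)] if $i=1,3$, then $|\nabla^j(\phi-\phi_0)|\lesssim\sigma_i^{2-j}/r$;
\item[(iii)] if $i=2$, then $\nabla^\perp\phi=(0,-1)+m\,(1,1)+O(\sigma_2/r)$ with $|m|\lesssim1$.
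\end{itemize}
\end{lemma}

\begin{proof}
Let $S^k$ be the class of functions that are $O(\sigma^{k-j}r^{-l})$ after $j$ derivatives across the layer and $l$ derivatives along it. In \eqref{e:Gaxis} we have $G-xa\in S^2$, with $x$ as the variable across. Thus $\phi-x\in r^{-1}S^2$ and $y-a\in S^1$. The change of variables $(x,a)\mapsto(\phi,a)$ preserves the classes, so $U-(0,p_1)\in S^1$, with $p_2$ across. In \eqref{e:Gdiag} we have $G-xa-x^2/2\in S^2$, with $a$ across. In the same way $U-(p_2,p_2)\in S^1$, with $p_1$ across. The variable across is $O(\sigma)$ in the layer, and all the claims follow, with $m=G_{aa}$.
\end{proof}

By \eqref{e:mixed}, on an annulus $\mathcal A_\rho=\{\rho\le r\le2\rho\}$ the force of $T_\sigma$ satisfies
\begin{equation}\label{e:layercost}
\|\{\nabla\phi,\psi\}\|_{L^2(\mathcal A_\rho)}^2\lesssim\max_i\sigma_i(\rho)/\rho .
\end{equation}
For $0<\theta\le\theta_0$, with $\theta_0$ small, we take all three widths equal to
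\[
\bar\sigma_\theta(r)=\theta\,r^{11/10}(1+r^2)^{-1/10}
\]
and define $(\Psi_\theta,\Phi_\theta)=(b\psi,\phi/b)$, regarded as functions of $\bx$. Summing \eqref{e:layercost} over dyadic $\rho$ gives $f_\theta\in L^2$. We also put $\bar\sigma_0=0$.

\subsection{Slow squeezes}
Given $\lambda>0$, let $Q$ be the time one flow of $\nabla^\perp H$, where
\[
H(p)=(\log\lambda)\,p_1p_2\,\big(1-\chi(\gamma\log_+(|p|/Z))\big).
\]
This map preserves area and commutes with the reflections in the axes. For small $\gamma$ it is the identity on $\{|p|\le Z\}$ and equals $\mathrm{diag}(\lambda,1/\lambda)$ on $\{|p|\ge Ze^{3/\gamma}\}$. Along a trajectory the cutoff varies by $O(\gamma)$. Hence, with constants that depend only on $\lambda$ and $j$,
\begin{equation}\label{e:Q}
DQ=\mathrm{diag}(\ell,1/\ell)+O(\gamma),\qquad|D^jQ|\lesssim\gamma|p|^{1-j}\quad(j\ge2),
\end{equation}
where $\ell=\ell(p)$ lies between $1$ and $\lambda$. The inverse satisfies the analogous bounds.

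\begin{lemma}\label{l:squeeze}
Let $Q_1,Q_2$ be two such maps. Then $(\psi,\phi)=Q_2\circ T_\sigma\circ Q_1$ is ideal and
\[
|\{\nabla\phi,\psi\}|\le\frac Cr\big(\gamma\,\one_{\{Z/C\le r\le Ze^{4/\gamma}\}}+\one_{\{Q_1\in\,\mathrm{layers}\}}\big),
\]
where $C$ depends only on the two values of $\lambda$.
\end{lemma}

\begin{proof}
Apply \eqref{e:mixed} to $P=Q_1^{-1}\circ U\circ Q_2^{-1}$ and write $p=Q_2^{-1}(\psi,\phi)$. The terms that contain $D^2Q_i^{-1}$ are $O(\gamma/r)$ and are supported in the annulus. The other terms are supported in the layers and are bounded by
\[
|U_{12}|+|U_{11}\,\partial_\phi p_1|+|U_{22}\,\partial_\psi p_2| .
\]
Since $Q_2$ preserves the axes, \eqref{e:Q} gives $|\partial_\phi p_1|\lesssim\gamma|p_1|/r$ and $|\partial_\psi p_2|\lesssim\gamma|p_2|/r$. Now use Lemma~\ref{l:layers}(i).
\end{proof}

\section{The diffusion region}\label{s:core}

In this section $\mu=0$. We put $N=c^{-2}$ and $\sigma_1(a)=(a/N)^{9/10}$.

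\begin{proposition}\label{p:core}
For all small $c$ there are $\psi\in W^{3,\infty}_{\rm loc}(\R^2)$ and a Lipschitz function $\phi$ with
\begin{equation}\label{e:core}
\{\phi,\psi\}+\Delta_c\psi=1,\qquad\|\{\nabla\phi,\psi\}\|_{L^2(\R^2)}\lesssim c .
\end{equation}
They are smooth away from the diagonals and from a bounded segment of the $y$-axis. Moreover there is a Lipschitz function $h$, with $h(a)=a$ for $a\le0$, $|h'|\lesssim c^2$ for $a>0$ and $|h^{(j)}(a)|\lesssim_ca^{-j}$ for $a\ge1$, such that the following hold.
\begin{itemize}
\item[(a)] For $0\le y\le x$ we have $\phi=y$. If also $x\ge4$, then
\[
|\psi-\tau|\lesssim\sqrt x\,e^{-y/(2\sqrt x)},\qquad|\nabla(\psi-\tau)|\lesssim e^{-y/(2\sqrt x)}\log x .
\]
\item[(b)] For $0\le x\le y$ we have $|\nabla(\phi-x)|\lesssim c^2$. Where $\psi\ge2N$, the pair $(\psi,\phi-\phi_1)$ is generated by \eqref{e:Gaxis}, with $\phi_1$ defined by $\{\phi_1,\psi\}=-\Delta_c\psi$ and $\phi_1(0,y)=0$. There $|\nabla^2\phi|\lesssim_c1/\psi$, and $(\psi,\phi)=(\tau,x+h(\tau))$ for $x\ge2\sigma_1(\psi)$.
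\item[(c)] For $3/4\le y/x\le4/3$ and large $x$, the functions $\psi-\tau$ and $\phi-x-h(\psi)$ are $O_c(e^{-x/12})$, and so are their derivatives up to order three on each side of the diagonal.
\end{itemize}
\end{proposition}

The velocity $\nabla^\perp\phi$ will jump across the diagonal. This costs nothing, because we arrange that $\psi=0$ there.

\subsection{The outflow wedge}
In $\{|y|\le x\}$ we take $\phi=y$. We must then solve $\Delta_c\psi-\psi_x=1$ with $\psi=0$ on the boundary. We use an integral of Sommerfeld--Malyuzhinets type \cite{Mal}. Let $\alpha=\arctan c$ and
\[
\Theta=\frac{x-x\cosh2\alpha k+icy\sinh2\alpha k}{2c^2},\qquad k\in\mathbb C .
\]
One checks that $(\Delta_c-\partial_x)e^\Theta=0$. For $0<d\le\frac12$ define
\begin{equation}\label{e:wedge}
\psi=\tau-\frac{\pi c}\alpha\int_{\operatorname{Im}k=d}e^\Theta\,\frac{\cosh\pi k}{\sinh^2\pi k}\,dk .
\end{equation}
For $k=k_1+id$ we have
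\[
2c^2\operatorname{Re}\Theta=x-(x\cos2\alpha d+cy\sin2\alpha d)\cosh2\alpha k_1 .
\]
The expression in parentheses is nonnegative for $|y|\le x$ and $|d|\le\frac12$. So $e^\Theta$ is bounded in this strip, and
\begin{equation}\label{e:ReTheta}
\operatorname{Re}\Theta\le d^2x-\tfrac9{10}dy\qquad(y\ge0,\ d>0).
\end{equation}
Each derivative in $x$ or $y$ produces a factor $O((|k|+|k|^2)e^{2\alpha|k|})$. For small $c$, the function \eqref{e:wedge} is therefore of class $C^{20}$ in the closed wedge. It is independent of $d$ and solves the equation. It is real, by the symmetry $k\to-\bar k$.

Replacing $y$ by $-y$ in the integral amounts to moving the contour to $\operatorname{Im}k=-d$. The residue at $k=0$ is $i\alpha y/(c\pi^2)$. It contributes $2y$ to $\psi$, which shows that $\psi$ is even in $y$. The choice $d=x^{-1/2}$ in \eqref{e:ReTheta} gives (a), and the choice $d=\frac12$ gives (c) below the diagonal.

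For $y=x$ and $d=\frac12$ we have $\Theta=-\lambda(k_1)x$, where
\[
\lambda(k)=\frac{\sqrt{1+c^2}\cosh2\alpha k-1}{2c^2}\ge\frac15 .
\]
The kernel becomes $-i\sinh\pi k_1/\cosh^2\pi k_1$, which is odd. Hence $\psi(x,\pm x)=0$, and $n(x):=\psi_y(x,x)$ satisfies
\[
1-n(x)=\frac{\pi\cos\alpha}{2\alpha}\int_\R e^{-\lambda(k)x}\,\frac{\sinh2\alpha k\,\sinh\pi k}{\cosh^2\pi k}\,dk .
\]
Since $\psi$ vanishes on both sides of the wedge, the equation forces $\psi=\frac\kappa2(y^2-x^2)+O(r^3)$, with $\kappa=(1-c^2)^{-1}$. As the last integrand is positive, we conclude that, uniformly in $c$,
\begin{equation}\label{e:n}
n(0)=0,\qquad n'(0)=\kappa,\qquad0<1-n\le e^{-x/5},\qquad|n^{(j)}|\lesssim e^{-x/5}\quad(1\le j\le15).
\end{equation}

\subsection{The function $\psi$ in the inflow sector}
In $\{0\le x\le y\}$ we look for $\phi$ close to $x$. The corresponding defect of a function $\psi$ is
\[
\varrho=1-\psi_y-\Delta_c\psi .
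\]
Let $E(\tau)=e^{-\tau}\chi(c\tau)$ and start from
\[
\psi^{(0)}=\tau-(1-n(x))(1-E(\tau)).
\]
On the diagonal $\psi^{(0)}=0$ and $\psi^{(0)}_y=n$. The defect is $-c^2\psi^{(0)}_{xx}-(1-n)(E'+E'')$, which is $O(c^2e^{-x/5})$ together with its derivatives. We add three corrections of size $O(c^2e^{-x/5})$. None of them changes $\psi$ or $\psi_y$ on the diagonal.

\emph{First correction.} The function $j(y):=\psi^{(0)}_x(0,y)=(\kappa-1)(1-E)-E-E'$ is $O(c^2)$. We add
\[
(\kappa-1)\chi(y)(\tau-1+e^{-\tau})-(1-\chi(y))\,\chi(4x)\,x\,j(y).
\]
Now $\psi_x(0,y)=0$. The quadratic part of $\psi$ at the origin is $\frac\kappa2(y^2-x^2)$, so $\varrho(0)=0$.

\emph{Second correction.} We add $\chi(\tau/x)\chi(\tau)(r_2(x)\tau^2+r_3(x)\tau^3)$. Near the diagonal this subtracts from $\varrho$ the quantity
\[
2(1+c^2)r_2+\big(2r_2-4c^2r_2'+6(1+c^2)r_3\big)\tau+O(\tau^2).
\]
We choose $r_2$ and then $r_3$ so that $\varrho=\varrho_y=0$ on the diagonal. Note that $r_2(0)=0$. Near the origin we now have $\varrho=\varrho_1+\varrho_2$, where $\varrho_1$ is homogeneous of degree one and smooth in the angle, and $|\nabla^j\varrho_2|\lesssim c^2r^{2-j}$. Both terms vanish to second order on the diagonal.

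\emph{Third correction.} Use the coordinates $(x,y)=\varsigma\,(\sinh t,\cosh t)$ and put
\[
I(F)=\int_0^\infty F(\sinh t,\cosh t)\,dt .
\]
The integral $I(\varrho_1)$ converges and is $O(c^2)$. Fix a smooth $q\ge0$, $q\not\equiv0$, homogeneous of degree three and supported in a cone interior to the sector. The functional $I$ vanishes on the divergence of any field of degree $-1$ supported in that cone, as one sees by integrating over $\{1\le\varsigma\le2\}$. Since $\partial_x^2\varsigma^{-3}>0$ and $\partial_y^2\varsigma^{-3}>0$, this gives
\[
I(\Delta_cq)=I(\varsigma^{-3}\Delta_cq)=I(q\,\Delta_c\varsigma^{-3})\gtrsim1 .
\]
By adding to $\psi$ a multiple of $\chi(y)q$ of size $O(c^2)$ we achieve
\begin{equation}\label{e:I}
I(\varrho_1)=0 .
\end{equation}

The resulting function satisfies $\psi_y\asymp\min(y,1)$ and $\psi\asymp\tau\min(y,1)$. In particular each level line $\{\psi=a\}$, $a>0$, is a graph over $x\ge0$. We also have $|\nabla^2\psi|\lesssim e^{-x/5}$.

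It remains to widen the corner on the $y$-axis at large heights. For $\tau\ge2/c$, and so for $\psi\ge N$, we have $\psi=y-K'(x)$, where
\[
K(0)=K''(0)=0,\qquad K(x)=x^2/2+\mathrm{const}+O(e^{-x/5}).
\]
In the region $a\ge N$ we replace $(\psi,x)$ by the ideal pair $(\psi,\phi^{(0)})$ generated by
\[
G=xa+\chi(a/N)K(x)+(1-\chi(a/N))\,\tfrac12x^2\big(1-\chi(x/\sigma_1(a))\big).
\]
We set $\phi^{(0)}=x$ for $a\le N$, and now define the defect by $\varrho=1-\{\phi^{(0)},\psi\}-\Delta_c\psi$. We still have $\psi_x=\phi^{(0)}=0$ on the axis.

For $a\ge N$ we have $\varrho=-\Delta_c\psi$. Put $D=e^{-x/(5\sigma_1)}$. In the variables $(x,a)$, since $\sigma_1/a\le c^2$,
\begin{equation}\label{e:Gbounds}
|\partial_x^i\partial_a^j(G-xa-x^2/2)|\lesssim\sigma_1^{2-i}a^{-j}D,\qquad
|\partial_x^i\partial_a^j\varrho|\lesssim c^2\sigma_1^{-1-i}a^{-j}D,
\end{equation}
where the factor $D$ is omitted from the first bound if $i=0$.

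\subsection{Proof of Proposition~\ref{p:core}}
We remove the defect by integrating along the level lines of $\psi$. The leading part at the origin is treated separately. Let
\[
\phi^{(1)}=-\frac\varsigma\kappa\int_t^\infty\varrho_1(\sinh t',\cosh t')\,dt' .
\]
Then $\{\phi^{(1)},\frac\kappa2(y^2-x^2)\}=\varrho_1$, and $\phi^{(1)}$ vanishes on the axis by \eqref{e:I}. Since $e^{-2t}=\tau/(x+y)$, this function is homogeneous of degree one, smooth in the angle up to the diagonal, and $O(c^2\tau^2/r)$.

The remainder $\tilde\varrho=\varrho-\{\chi(y)\phi^{(1)},\psi\}$ vanishes to second order on the diagonal and has second derivatives $O(c^2)$. So $|\tilde\varrho|\lesssim c^2\tau^2$ and $|\tilde\varrho_y|\lesssim c^2\tau$ near the origin. Define
\[
\phi=\phi^{(0)}+\chi(y)\phi^{(1)}+\phi^{(2)},\qquad
\phi^{(2)}(x,a)=\int_0^x\frac{\tilde\varrho}{\psi_y}\,dx',
\]
where the integral is taken along $\{\psi=a\}$. The equation in \eqref{e:core} then holds in the sector.

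We have $\partial_a\phi^{(2)}=\int_0^x\psi_y^{-1}\partial_y(\tilde\varrho/\psi_y)\,dx'$. Near the origin $\tau\asymp a/y$ and $y\gtrsim x+\sqrt a$. This part of the integral is therefore at most
\[
Cc^2\int\frac\tau{y^2}\,dx'\lesssim c^2\int_0^\infty\frac{a\,dx'}{(x'+\sqrt a)^3}\lesssim c^2 .
\]
Away from the origin the integrand is $O(c^2e^{-x/5})$ for $a\le N$. For $a\ge N$, \eqref{e:Gbounds} gives $|\partial_a\phi^{(2)}|\lesssim c^2/a$. Thus $|\nabla(\phi-x)|\lesssim c^2$.

On the diagonal $\phi=x=y$, so $\phi$ is Lipschitz on $\R^2$. There $\psi=0$, $\psi_y=n$ and $\Delta_c\psi=1-n$ from both sides. Together with $\psi_x(0,y)=0$, this shows that $\psi$ is $C^2$ and belongs to $W^{3,\infty}_{\rm loc}$. For $a\ge0$ let $h(a)$ be the limit of $\phi-x$ as $x\to\infty$ along $\{\psi=a\}$. The bounds on $h$, and the rest of (b) and (c), follow from \eqref{e:Gbounds} and from the exponential decay of $\varrho$.

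Finally, we estimate the force. The identity
\begin{equation}\label{e:comm}
\{\nabla\phi,\psi\}=\nabla\{\phi,\psi\}-\{\phi,\nabla\psi\}
\end{equation}
holds in distributions. Its right side is locally bounded, because $\{\phi,\psi\}=1-\Delta_c\psi$ is locally Lipschitz. So the diagonal gives no singular contribution. In the wedge the force is zero.

In the part $a\le N$ of the sector, \eqref{e:comm} applied to $\phi-x$ bounds the force by
\[
|\nabla\varrho|+|\nabla(\phi-x)|\,|\nabla^2\psi|\lesssim c^2e^{-x/5}.
\]
The square of its $L^2$ norm on this part is $O(c^4N)=O(c^2)$.

For $a\ge N$ the force is $\psi_y$ times the derivative of $\nabla\phi$ in $x$ at fixed $a$. By \eqref{e:Gbounds} it is $O((a^{-1}+c^2\sigma_1^{-2})D)$. The square of its $L^2$ norm is at most a constant times
\[
\int_N^\infty\sigma_1\,(a^{-2}+c^4\sigma_1^{-4})\,da\lesssim N^{-1}+c^4N=2c^2 .\qquad\qed
\]

\section{Approximate solutions}\label{s:glue}

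\subsection{Smoothing the jump}
To make the viscous term small, we must replace the jump of the velocity by a layer that widens with $r$. Let $(\psi,\phi)$ be the pair of Proposition~\ref{p:core}, and put $\sigma_2(x)=(x/R)^{9/10}$.

\begin{lemma}\label{l:inner}
For small $s$ and large $R$ there is a pair $(\psi^{\rm in},\phi^{\rm in})$ in $W^{3,\infty}_{\rm loc}$ with the following properties.
\begin{itemize}
\item[(i)] $\{\phi^{\rm in},\psi^{\rm in}\}+\Delta_c\psi^{\rm in}-1=\dv F_s+\dv F_R+g_R$. Here $F_s$ does not depend on $R$, and $\|F_s\|_{L^2}=o(s)$ as $s\to0$. The field $F_R$ is supported in $\{x\ge R,\ |\tau|\le3\sigma_2\}$, with $|F_R|\lesssim_s\sigma_2/x$. Finally, $|g_R|\lesssim_se^{-r/30}\one_{\{r\ge R/4\}}$.
\item[(ii)] $\|\{\nabla\phi^{\rm in},\psi^{\rm in}\}\|_{L^2}\lesssim c$.
\item[(iii)] $|\nabla^2\phi^{\rm in}|\lesssim_c1/s$ and $|\nabla^2\phi^{\rm in}|\lesssim_s(1+r/R)^{-9/10}$.
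\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: mollification.} Let $\xi=1-\chi(r/r_1)$, with $r_1=r_1(c)$ large, and let $\hat h=\chi h$. Split $\phi=\phi^\sharp+\phi^\flat+\xi\hat h(\psi)$, where
\[
\phi^\sharp=\xi\big(\phi-\chi(\psi)(\phi-x)\big),\qquad
\phi^\flat=(1-\xi)\phi+\xi\chi(\psi)\big(\phi-x-h(\psi)\big).
\]
The function $\phi^\sharp$ is in $W^{3,\infty}_{\rm loc}$ and has bounded Hessian. The function $\phi^\flat$ is Lipschitz, and is supported in a bounded set together with strips around the diagonals. On these sets $\nabla\psi$ is bounded and Lipschitz. By Proposition~\ref{p:core}(c) and \eqref{e:comm}, we have $\phi^\flat\in H^1$ and $\{\nabla\phi^\flat,\psi\}\in L^2$.

Let $\phi^\flat_s$ and $\hat h_s$ be mollifications at scale $s$, with radial kernels, and put
\[
\phi^s=\phi^\sharp+\phi^\flat_s+\xi\hat h_s(\psi),\qquad h_s=h-\hat h+\hat h_s .
\]
Then $|\nabla^2\phi^s|\lesssim_c1/s$. The error created in the equation is
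\[
\{\phi^s-\phi,\psi\}=\{\phi^\flat_s-\phi^\flat,\psi\}+\{\xi,J(\psi)\},\qquad J(a)=\int_{-\infty}^a(\hat h_s-\hat h).
\]
The function $J$ has compact support. The mollification of an $H^1$ function by an even kernel differs from it by $o(s)$ in $L^2$. So the error has the form $\dv F_s$, with $\|F_s\|_{L^2}=o(s)$.

We use the commutator lemma \cite[Lemma II.1]{DL}: if $V$ is Lipschitz and $g\in L^2$, then $V\cdot\nabla g_s-(V\cdot\nabla g)_s\to0$ in $L^2$. It gives $\{\nabla\phi^\flat_s,\psi\}\to\{\nabla\phi^\flat,\psi\}$ in $L^2$. The same convergence holds for the term $\xi\hat h_s(\psi)$, by \eqref{e:comm} and dominated convergence, because $\nabla^2\psi$ decays exponentially in the strips. Hence $\|\{\nabla\phi^s,\psi\}\|_{L^2}\lesssim c$ for small $s$.

\emph{Step 2: widening.} For $3/4\le y/x\le4/3$, the pair $(\psi,\phi^s)$ differs from $(\tau,x+h_s(\tau))$ by $O_s(e^{-x/12})$ in $W^{3,\infty}$. The latter pair is an exact solution with zero force. Using cutoffs supported in this sector and in $\{x\ge R/4\}$, we replace the former pair by the latter on $\{4/5\le y/x\le5/4,\ x\ge R/2\}$. This produces the term $g_R$ and an exponentially small change in the force.

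Let $H(a)=\int_0^ah_s$. For $x\ge R$ we then use, near the diagonal, the pair generated by
\begin{equation}\label{e:GR}
G=xa+\tfrac12x^2+H(a)\Big[1-\big(1-\chi(x/R)\big)\chi\big(a/\sigma_2(x)\big)\Big].
\end{equation}
It is ideal and equals $(\tau,x+h_s(\tau))$ for $|a|\ge2\sigma_2$. For $|a|\le2\sigma_2$ the last term of \eqref{e:GR} is in the class $S^2$ of Lemma~\ref{l:layers}, with constants that depend on $s$.

The error in the equation is therefore $\Delta_c(\psi^{\rm in}-\tau)=\dv F_R$, with $|F_R|\lesssim_s\sigma_2/x$. The force in the layer is $O_s(1/x)$. The square of its $L^2$ norm is $O_s(\int_R^\infty\sigma_2x^{-2}dx)=O_s(1/R)$, which proves (ii).

In the layer, $|\nabla^2\phi^{\rm in}|$ is bounded by $C|G_{aaa}|+O_s(1/x)$. We have $|G_{aaa}|\lesssim_c1/s$ and $|G_{aaa}|\lesssim_s1/\sigma_2$. Together with Proposition~\ref{p:core} and the bounds on $h$, this gives (iii).
\end{proof}

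We note that $|h_s'|$, the quantity $|G_{aa}|$ in \eqref{e:GR}, and the number $|m|$ in Lemma~\ref{l:layers}(iii) are all bounded by an absolute constant $M$.

\subsection{The outer pair}
Let $Q_1$ and $Q_2$ be the squeezes with $\lambda=c^{-1/2}$ and $\lambda=b\sqrt\mu$, respectively. Write $(X,Y)=Q_1(x,y)$, and put
\[
Z'=Ze^{4/\gamma},\qquad\delta=\eta/(c\sqrt\mu),\qquad\Omega=\{|(X,Y)|\ge Z'\}.
\]
We use the widths
\[
\sigma_1=(r/N)^{9/10},\qquad\sigma_2=(r/R)^{9/10},\qquad\sigma_3=r^{1/2}(1+r^2/L^2)^{1/5},
\]
and we add to each of them the term $(1-\chi(r/Z'))\,\delta^{-1}\bar\sigma_\theta(\delta r)$. For $r\ge L/2$ the sums are widths, uniformly for small $\eta$. Define
\[
(\psi^{\rm out},\phi^{\rm out})=Q_2\circ T_\sigma\circ Q_1 .
\]
On $\Omega$ both squeezes are linear and $\bx=\delta(X,Y)$. By \eqref{e:scaling}, the pair is given there in physical variables by
\begin{equation}\label{e:outerphys}
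(\Psi/b,\ b\,\Phi)=T_{\sigma^\eta}(\bx),\qquad\sigma^\eta(\rho)=\delta\sigma(\rho/\delta).
\end{equation}

The outer pair ignores resistivity. This is harmless wherever the error is carried outwards, but not near the inflow axis. We correct it in the cone $\{|Y|\ge\frac32|X|\}$. There the level lines of $\psi^{\rm out}$ are Lipschitz graphs over $X$, and they reach the axis at a comparable radius without meeting the diagonal layer. Define $\phi_1^{\rm out}$ by
\[
\{\phi_1^{\rm out},\psi^{\rm out}\}=-\Delta_c(\psi^{\rm out}-\mu\phi^{\rm out}),\qquad\phi_1^{\rm out}=0\ \text{ on }\{X=0\}.
\]

From now on $C_*$ denotes a quantity that is $O_R(1)$ for $r\le Z/C$ and $O_\gamma(1)$ for $r\ge Z/C$, where $C=O_\mu(1)$. In particular $C_*$ is independent of $Z$ and $\eta$. For every $\nu>0$, the sum of $C_*\rho^{-\nu}$ over dyadic $\rho\ge L$ is therefore as small as we wish, if $L$ and later $Z$ are large.

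In the cone, the derivatives of order $j+1$ of the outer pair are at most $C_*r^{-9j/10}$. Integrating along the level lines, which have length $O(r)$, we get
\begin{equation}\label{e:phi1}
|\nabla^j\phi_1^{\rm out}|\le C_*\,r^{1/10-9j/10}.
\end{equation}
Let $\omega(X,Y)$ be smooth and homogeneous of degree zero, equal to $1$ on $\mathcal C=\{|Y|\ge2|X|\}$, and equal to $0$ for $|Y|\le\frac32|X|$. Our approximate solution is
\[
(\bar\psi,\bar\phi)=\chi(r/L)\,(\psi^{\rm in},\phi^{\rm in})+(1-\chi(r/L))\,(\psi^{\rm out},\phi^{\rm out}+\omega\phi_1^{\rm out}).
\]

\begin{lemma}\label{l:approx}
With the parameters chosen in the stated order, the following hold.
\begin{itemize}
\item[(i)] $\cR(\bar\psi,\bar\phi)=\dv F_s+\dv(\chi(r/L)F_R)+g_R+g_\mu+g_\infty$, where $|g_\mu|\lesssim_L\mu\one_{\{r\le3L\}}$, the function $g_\infty$ is supported in $\{r\ge L\}$, and
\[
|g_\infty|\le C_*r^{-17/10}\ \text{ in }\mathcal C,\qquad\|g_\infty\|_{L^2(\mathcal A_\rho)}^2\le C_*\rho^{3/5}.
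\]
\item[(ii)] $\|\cF(\bar\psi,\bar\phi)-\one_\Omega\{\nabla\phi^{\rm out},\psi^{\rm out}\}\|_{L^2}\lesssim c$.
\item[(iii)] $|\nabla^2\bar\phi|\lesssim_c1/s$ and $|\nabla^2\bar\phi|\lesssim_s(1+r/R)^{-7/8}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The region $r\le L$.} Here we use Lemma~\ref{l:inner}. The terms of $\cR$ and $\cF$ that contain $\mu$ are $O_L(\mu)$.

\emph{The region $r\ge2L$.} In $\mathcal C$ we have $\cR=-\mu\Delta_c\phi_1^{\rm out}$, and \eqref{e:phi1} gives the pointwise bound in (i).

Outside $\mathcal C$, the term $\omega\phi_1^{\rm out}$ changes $\cR$ by at most $C_*r^{-4/5}$. The residual of the outer pair is $\Delta_c(\psi^{\rm out}-\mu\phi^{\rm out})$. This is at most $C_*/\sigma_i$ in the layers and $C_*/r$ elsewhere. Since $\sigma_i\ge\sqrt r/C_*$, the square of its norm on $\mathcal A_\rho$ is at most $C_*\rho^{1/2}$. This proves (i) in this region.

The square of the norm of $\mu\Delta_c\nabla\phi^{\rm out}$ on $\mathcal A_\rho$ is at most $C_*\rho^{-1/2}$, by Lemma~\ref{l:layers}(i). The term $\omega\phi_1^{\rm out}$ changes $\cF$ by at most $C_*r^{-17/10}$. By Lemma~\ref{l:squeeze}, outside $\Omega$ the square of the norm of $\{\nabla\phi^{\rm out},\psi^{\rm out}\}$ is at most
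\[
O_\mu(\gamma)+\sum_{\rho\ge L\ \rm dyadic}C_*\rho^{-1/10}.
\]
All these contributions can be made smaller than $c^2$.

Finally, $|\nabla^2\bar\phi|\le C_*r^{-9/10}$. In the layer around the $x$-axis this follows from Lemma~\ref{l:layers}(ii) where the squeezes are the identity, and from $\sigma_3\gtrsim_Lr^{9/10}$ beyond. Since $9/10>7/8$, we obtain (iii).

\emph{The annulus $L\le r\le2L$.} Here the squeezes are the identity. Let $(\psi',\phi')$ be the difference of the two pairs that are being glued. There are three cases.

In $\mathcal C$, Proposition~\ref{p:core}(b) gives $\psi'=0$ and $\phi'=O_L(\mu)$.

In $\{3x/4\le y\le2x\}$, compare \eqref{e:GR} with \eqref{e:Gdiag}. The function $H(a)-\frac12\min(a,0)^2$ is $O(|a|)$ for $|a|\ge1$, and it gains a factor $1/|a|$ with each derivative. Using also \eqref{e:phi1}, we find
\[
|\nabla^j\psi'|+|\nabla^j\phi'|\lesssim_RL^{1/10-9j/10}\qquad(j\le3).
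\]
So in this sector $\cR$ and $\cF$ differ from those of the outer pair by $O_R(L^{-4/5})$ and $O_R(L^{-17/10})$, respectively.

In $\{0\le y\le3x/4\}$ we have $\sigma_3\asymp\sqrt L$. By Lemma~\ref{l:layers}(ii), $\phi'$ is supported in the layer and $|\nabla^j\phi'|\lesssim L^{-j/2}$. By Proposition~\ref{p:core}(a),
\[
\|\psi'\|_{L^2}^2\lesssim L^{5/2},\qquad\|\nabla\psi'\|_{L^2}^2\lesssim L^{3/2}\log^2L .
\]
The residual differs from the convex combination of the two residuals by
\[
O\big(L^{-1}(|\psi'|+|\nabla\psi'|+|\phi'|+|\nabla\phi'|)+|\nabla\psi'||\nabla\phi'|\big).
\]
The square of the norm of this error is $O(L^{1/2}\log^2L)$. The force is supported in the layer, where it is $O(L^{-1}\log L)$, so its norm is $O(L^{-1/4}\log L)$.

In all three cases the claimed bounds hold. The parts of $\dv F_s$, $g_R$ and $F_R$ that are removed by the cutoff lie outside $\mathcal C$ and satisfy the bound for $g_\infty$.
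\end{proof}

The function $\bar\phi$ is in $W^{3,\infty}_{\rm loc}$ and is smooth for $r>2L$. We replace it in $\{r\le3L\}$ by a smooth function that is so close in $C^2\cap W^{3,2}$ that Lemma~\ref{l:approx} remains true. We keep the same name and put $\bar v=\nabla^\perp\bar\phi$.

\section{Exact solutions}\label{s:exact}

We have $\cR(\bar\psi+e,\bar\phi)=0$ precisely when
\begin{equation}\label{e:e}
\bar v\cdot\nabla e-\Delta_ce=\cR(\bar\psi,\bar\phi).
\end{equation}
The correction $e$ adds $\{\nabla\bar\phi,e\}$ to the force. We therefore need to bound $|\nabla^2\bar\phi||\nabla e|$ in $L^2$.

\subsection{A weighted estimate}
Choose a smooth non-increasing function $\Lambda$ on $[0,\infty)$ that is constant near $0$ and positive on $[0,3]$, with
\[
\Lambda(1)=1,\qquad\Lambda'(1)=-M-1,\qquad\Lambda'<0\text{ on }[1,\infty),\qquad\Lambda(t)=-t\text{ for large }t .
\]
The function $\zeta_0=X\Lambda(Y/X)$, extended evenly, is smooth away from the origin. Its derivative along $\nabla^\perp\phi_0$ is $-\Lambda'$ above the diagonal and $\Lambda-(Y/X)\Lambda'$ below it. Both are bounded below by a positive constant. On the diagonal, its derivative along $(0,-1)+m(1,1)$ is $M+1+m$, which is at least $1$ for $|m|\le M$.

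Let $\zeta$ be $\zeta_0\circ Q_1$, smoothed in the unit ball. Then $|\nabla\zeta|\lesssim_c1$ and $|\nabla^2\zeta|\lesssim_c1/(1+r)$, and $\zeta\gtrsim_cr$ outside $\mathcal C$ for $r\ge1$. We claim that there are an absolute constant $c_0>0$ and a radius $r_0=r_0(c,s)$ such that
\begin{equation}\label{e:lyap}
\bar v\cdot\nabla\zeta\ge c_0\qquad\text{for }r\ge r_0 .
\end{equation}

Consider first the inner pair, and the pair $T_\sigma$. In a thin neighbourhood of the diagonal their velocity is $(0,-1)+m(1,1)$ plus a small error, with $|m|\le M$. Elsewhere it is $\nabla^\perp\phi_0$ plus a small error. The errors are $O(c^2)+O(\theta_0)$, plus terms that vanish as $r_0$, $R$ and $L$ grow. This gives \eqref{e:lyap} for these two pairs.

The map $Q_1$ preserves brackets. By \eqref{e:Q}, the map $Q_2$ multiplies the left side of \eqref{e:lyap} by $1/\ell\ge1$, up to an error $O_\mu(\gamma)$. The gradients of $\omega\phi_1^{\rm out}$ and of the gluing terms are small. This proves the claim.

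Let $W$ be a smooth decreasing function with $W(+\infty)=0$, $|W''|\lesssim|W'|$, and
\[
|W'(t)|\asymp(1+t)^{-11/4}\quad(t\ge0),\qquad|W'(t)|\asymp(1+|t|)^{-5/4}\quad(t\le0).
\]
Put $w=W(\zeta/R)$ and $w_1=|W'(\zeta/R)|/R$. With constants that depend on $c$,
\begin{equation}\label{e:w}
\begin{gathered}
w\gtrsim(1+r/R)^{-7/4},\qquad w^2/w_1\lesssim R\,(1+r/R)^{5/4}\qquad\text{on }\R^2,\\
w\lesssim(1+r/R)^{-7/4},\qquad w^2/w_1\lesssim R\,(1+r/R)^{-3/4}\qquad\text{outside }\mathcal C .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:weight}
Let $e\in H^1_0$ solve $\bar v\cdot\nabla e-\Delta_ce=g+\dv F$ in a ball that contains $B_R$. Then
\[
\int|\nabla e|^2w\lesssim_s\int g^2\,\frac{w^2}{w_1}+\int|F|^2w .
\]
\end{lemma}

\begin{proof}
Testing the equation with $ew$ gives
\[
\int(c^2e_x^2+e_y^2)\,w-\frac12\int e^2(\bar v\cdot\nabla w+\Delta_cw)=\int gew-\int F\cdot\nabla(ew).
\]
By \eqref{e:lyap}, after enlarging $r_0$ and for large $R$, we have $\bar v\cdot\nabla w+\Delta_cw\le-c_0w_1/2$ outside $B_{r_0}$. Inside $B_{r_0}$ this expression is $O_s(1/R)$. Comparing averages on dyadic balls with the Poincar\'e inequality, we get
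\[
\frac1R\int_{B_{r_0}}e^2\lesssim_s\frac{\log R}R\int_{B_R}|\nabla e|^2+\frac1{R^3}\int_{B_R}e^2 .
\]
On $B_R$ we have $w\asymp1$ and $w_1\asymp1/R$, so for large $R$ this term is absorbed. The left side of the identity thus controls $\int|\nabla e|^2w+\int e^2w_1$. We conclude by the Cauchy--Schwarz inequality, using $|\nabla w|\lesssim_cw_1\lesssim w$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:main}}
We solve \eqref{e:e} on a large ball with zero boundary values, by the Lax--Milgram theorem. Write $e=e_1+e_2$, where $e_1$ has the source $\dv F_s$ and $e_2$ has the remaining terms of Lemma~\ref{l:approx}(i).

The unweighted energy identity gives $\|\nabla e_1\|_{L^2}\lesssim_c\|F_s\|_{L^2}=o(s)$. By Lemma~\ref{l:approx}(iii), the norm $\|\{\nabla\bar\phi,e_1\}\|_{L^2}$ is at most $c$ for small $s$.

For $e_2$ we use Lemma~\ref{l:weight} and \eqref{e:w}. First,
\[
\int|F_R|^2w\lesssim_s\int_R^\infty\frac{\sigma_2^3}{x^2}\Big(\frac xR\Big)^{-7/4}dx\lesssim\frac1R .
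\]
The contribution of $g_R$ is exponentially small in $R$, and that of $g_\mu$ is $O_L(\mu^2)$. On $\mathcal A_\rho$, the contribution of $g_\infty$ is at most $C_*\rho^{3/5-3/4}$ outside $\mathcal C$ and at most $C_*\rho^{-17/5+5/4+2}$ inside $\mathcal C$. Both exponents equal $-3/20$. Hence
\[
\int|\nabla e_2|^2w\lesssim_s\frac1R+O_L(\mu^2)+\sum_{\rho\ge L\ \rm dyadic}C_*\rho^{-3/20}.
\]
By Lemma~\ref{l:approx}(iii) and \eqref{e:w}, we have $|\nabla^2\bar\phi|^2\lesssim_sw$. So we can choose $R$, $L$, $\mu$, $\gamma$ and $Z$, in this order, so that $\|\{\nabla\bar\phi,e_2\}\|_{L^2}\le c$.

These bounds do not depend on the ball. After subtracting constants we pass to a weak limit, and obtain a solution of \eqref{e:e} on $\R^2$ with the same bounds. The function $\bar\psi+e$ solves a linear elliptic equation with smooth coefficients and smooth source, so it is smooth. Define $(\Psi^\eta,\Phi^\eta)$ from $(\bar\psi+e,\bar\phi)$ by \eqref{e:scaling}.

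Let $\tilde f^\eta$ be the ideal force of the pair \eqref{e:outerphys}, restricted to $\{|\bx|\ge\delta Z'\}$. By \eqref{e:cost} and Lemma~\ref{l:approx}(ii),
\[
\|f^\eta-\tilde f^\eta\|_{L^2}\lesssim c^{1/2}.
\]
The widths in \eqref{e:outerphys} satisfy $\sigma_i^\eta(\rho)\lesssim\delta^{1/10}\rho^{9/10}+\bar\sigma_\theta(\rho)$, and they converge smoothly to $\bar\sigma_\theta$ on $(0,\infty)$. By \eqref{e:layercost}, $\tilde f^\eta\to f_\theta$ in $L^2$ on every annulus. Summing \eqref{e:layercost} over the remaining dyadic scales gives
\[
\limsup_{\eta\to0}\|\tilde f^\eta-f_\theta\|_{L^2}^2\lesssim Z^{-1/10}.
\]
Taking $c$ small in terms of $\eps$, we obtain (i).

The approximate pair, in physical variables, has gradient bounded by $C_\eps$. By \eqref{e:outerphys} and \eqref{e:phi1} this gradient converges almost everywhere to that of $(\Psi_\theta,\Phi_\theta)$. By \eqref{e:w} we have $\int_{B_\rho}|\nabla e|^2\le C_\eps\rho^{7/4}$ for $\rho\ge1$. On a fixed ball of the physical plane, $e$ therefore contributes $O(\eta^{1/4})$ to the Dirichlet integral. After adding a constant to $\Psi^\eta$, this proves (ii).

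The first claim in (iii) follows from Lemma~\ref{l:approx}(iii). If $\theta>0$, the widths $\sigma^\eta$ are bounded below on each fixed annulus. There the contribution of $\omega\phi_1^{\rm out}$ to $\Phi^\eta$ is $O(\eta)$ in every $C^k$ norm, by its definition. This proves the second claim.\qed

\subsection{Proof of Theorem~\ref{t:1}}
Let $\eps=\eps(\eta)$ tend to zero slowly enough in Proposition~\ref{p:main}. We obtain one family of solutions for which the convergences in (ii) and (iii) hold, and
\begin{equation}\label{e:diag}
f^\eta\to f_\theta\ \text{ in }L^2(\R^2),\qquad\|\nabla^2\Phi^\eta\|_{L^\infty}\le\eta^{-2}.
\end{equation}
For $\theta=0$, the functions $u^\eta=\frac12\nabla^\perp(\Psi^\eta+\Phi^\eta)$ and $A^\eta=\frac12(\Psi^\eta-\Phi^\eta+t)$ have the required properties.\qed

\section{Reconnection on the torus}

We now prove Theorem~\ref{t:2}. Take $b=1$, $\theta=\theta_0$ and the family of \eqref{e:diag}. Put $a^\eta=\frac12(\Psi^\eta-\Phi^\eta)$ and $a=\frac12(\Psi_\theta-\Phi_\theta)$. Identify $\T^2$ with $[-\pi,\pi)^2$ and let $v^\eta=\nabla^\perp(\chi(|\bx|)\Phi^\eta)$. Let $A^\eta$ solve \eqref{e:passive} with this velocity and with
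\[
A^\eta(0)=\chi(|\bx|)\,a^\eta+(1-\chi(|\bx|))(\cos x_1-\cos x_2).
\]
Together with $u^\eta=B^\eta+v^\eta$ and the force \eqref{e:force}, this is a smooth solution of \eqref{MHD}. The fields $v^\eta$ converge in $L^2$, and smoothly away from the origin.

\subsection{Convergence near the X-point}
In the unit disc, $E=A^\eta-a^\eta-t/2$ solves \eqref{e:passive} with zero initial datum. It is bounded in $L^\infty_tL^2_x$. Let $V$ be a bound for $|v^\eta|$ on $\{\frac12\le|\bx|\le1\}$, and let $T\le1/(4V)$.

Fix $1=\rho_0>\rho_1>\dots>\rho_{11}=\frac34$. Let $\omega_j=\chi_j(|\bx|+Vt)$, where $\chi_j$ is non-increasing, equals $1$ up to $\rho_{j+1}$ and vanishes beyond $\rho_j$. Then $(\partial_t+v^\eta\cdot\nabla)\omega_j\le0$, and so
\[
\frac d{dt}\int E^2\omega_j^2+\eta\int|\nabla E|^2\omega_j^2\le C\eta\int E^2\omega_{j-1}^2 .
\]
Iterating gives $\sup_t\int E^2\omega_9^2+\eta\iint|\nabla E|^2\omega_9^2\lesssim\eta^9$. We now do the same energy estimate for $\nabla E$, with the cutoff $\omega_{10}$. Since $|\nabla v^\eta|\le\eta^{-2}$ in the unit disc, it yields
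\[
\sup_{t\le T}\|E\|_{H^1(B_{1/2})}\lesssim\eta^3 .
\]
On $B_{1/2}$ the force \eqref{e:force} is the steady force plus $2\nabla^\perp E\cdot\nabla v^\eta$. It therefore converges to $f_\theta$ in $C([0,T];L^2(B_{1/2}))$. Also $A^\eta\to a+t/2$ in $C([0,T];H^1(B_{1/2}))$.

\subsection{Convergence away from the X-point}
Let $\tilde\chi=\chi(8|\bx|)$. The function $G^\eta=(1-\tilde\chi)A^\eta$ solves
\[
(\partial_t+v^\eta\cdot\nabla-\eta\Delta)G^\eta=-A^\eta v^\eta\cdot\nabla\tilde\chi+\eta\,(2\nabla\tilde\chi\cdot\nabla A^\eta+A^\eta\Delta\tilde\chi).
\]
Since $G^\eta$ vanishes on $B_{1/8}$, we may modify $v^\eta$ there so that it converges in $C^\infty(\T^2)$. The initial datum converges in $H^1$ to a smooth function. The first source term converges in $C([0,T];H^1)$ to a smooth function, and the second is $O(\eta)$ in $L^\infty_tL^2_x$. Let $G$ be the smooth solution of the limiting transport equation. The $H^1$ energy estimate for $G^\eta-G$, in which the diffusion absorbs the second source term, gives $G^\eta\to G$ in $C([0,T];H^1)$.

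Hence $A^\eta$ converges in $C([0,T];H^1(\T^2))$ to the Lipschitz function $A=G+\tilde\chi\,(a+t/2)$. It follows that $u^\eta$ and $B^\eta$ converge in $C([0,T];L^2)$ to bounded fields. By \eqref{e:force}, the forces converge in the same topology outside $B_{1/4}$ as well.

\subsection{Proof of Theorem~\ref{t:2}}
It remains to compute the separatrix level. On $B_{1/2}$ we have $A=a+t/2$, with $a(0,x_2)=|x_2|/2$ and $a(x_1,0)=-|x_1|/2$. Outside $B_{1/2}$, the function $A(0)$ is strictly positive on $\{x_1=0\}$ and strictly negative on $\{x_2=0\}$. By continuity, after decreasing $T$,
\[
A(t)\ge t/2\ \text{ on }\{x_1=0\},\qquad A(t)\le t/2\ \text{ on }\{x_2=0\}.
\]
Fix a small $d>0$. By Fubini's theorem and the one-dimensional Sobolev inequality, for each $t$ and $\eta$ there are a vertical and a horizontal circle, within distance $d$ of the axes, on which
\[
|A^\eta-A|\le Cd^{-1/2}\|A^\eta(t)-A(t)\|_{H^1}.
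\]
The vertical circle is admissible in the definition of $\mathfrak m$, and every admissible curve meets the horizontal one. As $A$ is Lipschitz,
\[
|\mathfrak m(A^\eta(t))-t/2|\le Cd+Cd^{-1/2}\|A^\eta(t)-A(t)\|_{H^1}.
\]
We let first $\eta$ and then $d$ tend to zero.\qed

\begin{thebibliography}{99}

\bibitem{Bis} D. Biskamp, \emph{Magnetic reconnection via current sheets}, Phys. Fluids 29 (1986), 1520.

\bibitem{BCGH} L. Boubendir, P. Constantin, H. Grayer II, Z. Hu, \emph{Reconnection in 2D inertial magnetohydrodynamics}, arXiv:2610.23494.

\bibitem{BDL} E. Bru\`e, C. De Lellis, \emph{Anomalous dissipation for the forced 3D Navier--Stokes equations}, Comm. Math. Phys. 400 (2023), 1507--1533.

\bibitem{CCL} P. Caro, G. Ciampa, R. Luc\`a, \emph{Magnetic reconnection in magnetohydrodynamics}, arXiv:2209.09600.

\bibitem{CL} G. Ciampa, R. Luc\`a, \emph{Accelerated and fast magnetic reconnection through enhanced resistive dissipation for MHD equations}, arXiv:2510.06801.

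\bibitem{CHu} P. Constantin, Z. Hu, \emph{Electric inertia and ideal magnetic reconnection in 2D}, arXiv:2604.15568.

\bibitem{CH} I. J. D. Craig, S. M. Henton, \emph{Exact solutions for steady state incompressible magnetic reconnection}, Astrophys. J. 450 (1995), 280--288.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{Els} W. M. Elsasser, \emph{The hydromagnetic equations}, Phys. Rev. 79 (1950), 183.

\bibitem{Mal} G. D. Malyuzhinets, \emph{Excitation, reflection and emission of surface waves from a wedge with given face impedances}, Soviet Phys. Dokl. 3 (1958), 752--755.

\bibitem{Par} E. N. Parker, \emph{Sweet's mechanism for merging magnetic fields in conducting fluids}, J. Geophys. Res. 62 (1957), 509.

\bibitem{Pet} H. E. Petschek, \emph{Magnetic field annihilation}, in: AAS--NASA Symposium on the Physics of Solar Flares, NASA SP-50 (1964), 425.

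\bibitem{PF} E. R. Priest, T. G. Forbes, \emph{New models for fast steady state magnetic reconnection}, J. Geophys. Res. 91 (1986), 5579.

\bibitem{Son} B. U. \"O. Sonnerup, \emph{Magnetic-field re-connexion in a highly conducting incompressible fluid}, J. Plasma Phys. 4 (1970), 161--174.

\bibitem{Swe} P. A. Sweet, \emph{The neutral point theory of solar flares}, in: Electromagnetic Phenomena in Cosmical Physics, IAU Symp. 6 (1958), 123.

\bibitem{UK} D. A. Uzdensky, R. M. Kulsrud, \emph{A numerical simulation of the reconnection layer in 2D resistive MHD}, arXiv:astro-ph/0003305.

\bibitem{ULS} D. A. Uzdensky, N. F. Loureiro, A. A. Schekochihin, \emph{Fast magnetic reconnection in the plasmoid-dominated regime}, Phys. Rev. Lett. 105 (2010), 235002.

\bibitem{Vas} V. M. Vasyliunas, \emph{Theoretical models of magnetic field line merging, 1}, Rev. Geophys. Space Phys. 13 (1975), 303--336.

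\bibitem{Yeh} T. Yeh, \emph{A composite solution of field-line reconnexion}, J. Plasma Phys. (1975).

\bibitem{YA} T. Yeh, W. I. Axford, \emph{On the re-connexion of magnetic field lines in conducting fluids}, J. Plasma Phys. 4 (1970), 207--229.

\end{thebibliography}

\end{document}
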